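\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cX}{\mathcal{X}}
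\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}\newcommand{\wt}{\widetilde}
\newcommand{\FP}{\mathrm{FPdim}}\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sVec}{\mathrm{sVec}}\newcommand{\Ising}{\mathrm{Ising}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}

\title{Galois actions on arbitrary braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schopieray classified the Galois-modular extensions of a pseudounitary braided fusion category, up to integral equivalence, by the Galois actions they induce on simple objects. We extend the classification to every braided fusion category over $\CC$, assuming neither positivity nor a pivotal structure. We also determine the actions themselves: they are the solutions of three conditions on the fusion rules and premodular data. Finally, we single out a canonical action by a closed formula, which specializes to the Galois symmetry of a modular $S$-matrix and to that of the character table of a finite group. It is an action of $\Gal(\overline{\QQ}/\QQ)$ when the symmetric center is Tannakian, whether or not a minimal extension exists, and of $\Gal(\overline{\QQ}/\QQ(\sqrt2))$ in general. The field $\QQ(\sqrt2)$ is optimal.
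\end{abstract}

\maketitle

\section{A non-technical introduction}

The absolute Galois group of $\QQ$ permutes the irreducible characters of a finite group, and it permutes the simple objects of a modular fusion category \cite{dBG,CG}. These examples sit at opposite ends of the class of braided fusion categories, and one would like a Galois symmetry for everything in between. A.\ Schopieray \cite{S} obtains such symmetries for a pseudounitary category by embedding it in a modular category, with integral centralizer, and restricting the classical action. The outcome depends on the embedding, and the main theorem of \cite{S} determines this dependence.

That theorem compares the actions with one another. It leaves open what the actions are, whether one of them is preferred in the absence of a minimal modular extension, and what happens without pseudounitarity. We answer these three questions. The classification holds for all braided fusion categories. The actions that occur can be listed from numerical data of the category alone. A preferred action is obtained by rescaling the columns of the character table of the fusion ring, so that Galois conjugation permutes its rows up to sign.

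Section~\ref{sec:tech} states the results and compares them with earlier work. Section~\ref{sec:prelim} develops the Galois action on nondegenerate categories that need not be spherical. Section~\ref{sec:structure} proves the required structure theorem for extensions, and Section~\ref{sec:galois} proves the main results. Section~\ref{sec:data} records the consequences for premodular data.

\section{Technical introduction}\label{sec:tech}

Let $\Gamma=\Gal(\overline{\QQ}/\QQ)$ and $\kappa(\sigma)=\sigma(\sqrt2)/\sqrt2$. Let $\cB$ be a braided fusion category with symmetric center $\cE$, set of simple objects $\cO(\cB)$ and fusion ring $K(\cB)$. Following \cite{JF}, a nondegenerate extension $\iota\colon\cB\to\cM$ is \emph{Galois} if the centralizer of $\cB$ in $\cM$ is integral. For pseudounitary $\cB$ these are the Galois-modular extensions of \cite{S}. By Proposition~\ref{prop:action}, a Galois extension always induces an action $\sigma\mapsto\hat\sigma_\iota$ of $\Gamma$ on $\cO(\cB)$. Put $u_\iota(\sigma)=\hat\sigma_\iota(\one)$.

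Two Galois extensions $\iota,\iota'$ are \emph{integrally equivalent} if $\iota\oplus z\simeq\iota'\oplus z'$ for nondegenerate extensions $z,z'$ of $\cE$ with integral targets. Here $\oplus$ is the Baer sum recalled in Section~\ref{subsec:local}. Let $\cE_\pt[2]$ be the group of invertible objects of $\cE$ with trivial square. Let $\cU(\cE)$ be the group of continuous homomorphisms $g\colon\Gamma\to\cE_\pt[2]$ that kill complex conjugation and whose self-braiding $\sigma\mapsto c_{g(\sigma),g(\sigma)}$ is $1$ or $\kappa$. In these terms, \cite[Theorem 1]{S} says that for pseudounitary $\cB$ the induced action is a complete invariant of integral equivalence, and that any two induced actions differ by a unique element of $\cU(\cE)$.

We now describe the actions without mentioning extensions. The algebra $K(\cB)\otimes\QQ$ is a product of abelian number fields \cite[Theorem 8.51]{ENO}. Hence each $\sigma\in\Gamma$ defines an automorphism $\psi_\sigma$ of it, characterized by
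\[
\chi(\psi_\sigma(x))=\sigma(\chi(x))\qquad\text{for all characters }\chi\colon K(\cB)\to\CC.
\]
If $\cB$ is premodular, let $d_X$, $\theta_X$ and $s_{X,Y}$ be its dimensions, twists and unnormalized $S$-matrix. In general these numbers are defined after choosing a sign for each simple object (Section~\ref{subsec:sph}), and the conditions below do not depend on the choices. Put $\delta=\delta_\cB=\sqrt{\dim(\cB)/\FP(\cB)}$. Let $\Omega_\sigma(\cB)$ be the set of self-dual $U\in\cO(\cB)$ such that
\[
d_U^2=\frac{\dim(\cB)}{\sigma(\dim(\cB))}\qquad\text{and}\qquad \frac{s_{X,U}}{d_U}=\sigma(d_X)\quad\text{for all }X\in\cO(\cB).
\]
These equations say that $\sigma$ carries the first column of $s/\sqrt{\dim(\cB)}$ to plus or minus the column of $U$. Call a continuous action $\sigma\mapsto\hat\sigma$ of $\Gamma$ on $\cO(\cB)$ \emph{admissible} if, with $u(\sigma)=\hat\sigma(\one)$, the following hold.
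\begin{enumerate}[label=(A\arabic*)]
\item $\hat\sigma(X)=\pm\,u(\sigma)\,\psi_\sigma(X)$ in $K(\cB)\otimes\QQ$ for all $\sigma$ and $X$.
\item $u(\sigma)\in\Omega_\sigma(\cB)$ for all $\sigma$, and $u(\sigma)=\one$ when $\sigma$ is complex conjugation.
\item There is a root of unity $\gamma$ such that, for all $\sigma$,
\[
\theta_{u(\sigma)}\,d_{u(\sigma)}=\FP(u(\sigma))\,\frac{\delta}{\sigma(\delta)}\,\frac{\gamma}{\sigma^2(\gamma)}.
\]
\end{enumerate}
For pseudounitary $\cB$ with its positive dimensions, (A3) reads $\theta_{u(\sigma)}=\gamma/\sigma^2(\gamma)$. Write $\cA(\cB)$ for the set of admissible actions.

\begin{maintheorem}\label{thm:one}
Let $\cB$ be any braided fusion category, with symmetric center $\cE$.
\begin{enumerate}[label=(\alph*)]
\item Let $\iota$ be a Galois extension of $\cB$, and $j$ a Galois extension of a fusion subcategory of $\cE$. Then $\iota\oplus j$ is Galois and $\hat\sigma_{\iota\oplus j}(X)=\hat\sigma_\iota(X)\otimes u_j(\sigma)$.
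\item An action on $\cO(\cB)$ is induced by a Galois extension if and only if it is admissible. The map $\iota\mapsto\hat\sigma_\iota$ is a bijection from the integral equivalence classes of Galois extensions onto $\cA(\cB)$. If this set is nonempty, it is a $\cU(\cE)$-torsor under $(\hat\sigma,g)\mapsto\hat\sigma\otimes g$.
\item Fix $\sigma_1\in\Gamma$ with $\sigma_1(\sqrt2)=-\sqrt2$. Then $\cA(\cB)\ne\emptyset$ if and only if $\Omega_{\sigma_1}(\cB)\neq\emptyset$. This is the case if $\cE$ is Tannakian, or if $\sqrt2\notin\QQ(d_X:X\in\cO(\cB))$.
\end{enumerate}
\end{maintheorem}

The second result supplies a base point. Let $\Rep(G)$ be the maximal Tannakian subcategory of $\cE$, and let $\cS=\cB_G$ be the de-equivariantization. The coend $\bigoplus_{X\in\cO(\cS)}X\otimes X^*$ is canonically $G$-equivariant, so it defines an object $\Lambda$ of $\cB=\cS^G$. Put
\[
\Gamma_\cB=\Gamma\ \text{ if $\cE$ is Tannakian},\qquad \Gamma_\cB=\Gal(\overline{\QQ}/\QQ(\sqrt2))\ \text{ otherwise}.
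\]

\begin{maintheorem}\label{thm:two}
Let $\cB$ be any braided fusion category.
\begin{enumerate}[label=(\alph*)]
\item Every character $\chi$ of $K(\cB)$ has $\chi(\Lambda)>0$. There are a unique action $\sigma\mapsto\hat\sigma_\cB$ of $\Gamma_\cB$ on $\cO(\cB)$ and unique signs $\varepsilon_\sigma(X)$ such that, for all $X\in\cO(\cB)$ and all $\chi$,
\begin{equation}\label{eq:canonical}
\sigma\!\left(\frac{\chi(X)}{\sqrt{\chi(\Lambda)}}\right)=\varepsilon_\sigma(X)\,\frac{\chi(\hat\sigma_\cB(X))}{\sqrt{\chi(\Lambda)}}.
\end{equation}
\item Every minimal nondegenerate extension of $\cB$ induces this action of $\Gamma_\cB$.
\item Let $\cB\subseteq\cM$ be any nondegenerate extension, Galois or not, with centralizer $\cC$. Then
\[
\hat\sigma_\cM(X)=\hat\sigma_\cB(X)\otimes\hat\sigma_\cC(\one)\qquad\text{for all }\sigma\in\Gamma_\cB,\ X\in\cO(\cB).
\]
\end{enumerate}
\end{maintheorem}

We call $\hat\sigma_\cB$ the \emph{canonical action} and write $u_\cB(\sigma)=\hat\sigma_\cB(\one)$. For modular $\cB$, the matrix $\chi(X)/\sqrt{\chi(\Lambda)}$ is the normalized $S$-matrix up to the signs of its columns. For $\cB=\Rep(G)$ we have $\Lambda=\one$, and the matrix is the character table. One cannot replace $\Gamma_\cB$ by $\Gamma$ in general (Example~\ref{ex:sharp}).

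\begin{maincorollary}\label{cor:one}
If $\cE$ is Tannakian, the canonical action is admissible. Sending a Galois extension with centralizer $\cC$ to $u_\cC$ is a bijection from the integral equivalence classes of Galois extensions of $\cB$ onto $\cU(\cE)$.
\end{maincorollary}

The closest earlier work is \cite{S}. For pseudounitary $\cB$ it contains Theorem~\ref{thm:one}(a), the injectivity in Theorem~\ref{thm:one}(b), and the torsor structure on the induced actions. It does not characterize those actions in terms of $\cB$. It finds a distinguished action when $\cB$ is integral, or is pseudounitary with Tannakian center and has a minimal modular extension, and it shows that minimal modular extensions always agree over $\QQ(\sqrt2)$ \cite[Proposition 5.7]{S}. Theorem~\ref{thm:two} requires none of these hypotheses. We use the results of \cite{S} on Baer sums and on extensions of symmetric categories.

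The idea of passing to a finite cover of $G$, in order to obtain a minimal extension, is due to T.\ Johnson-Freyd \cite{JF}, as is the existence of Galois extensions when $\cE$ is Tannakian. The main theorem of \cite{JF} asserts existence for every $\cB$, but the last step of its proof in the non-Tannakian case has a gap (Note~\ref{note:gap}). We do not use that assertion, and we do not decide it here. Theorem~\ref{thm:one}(c) reduces it, for each $\cB$, to a finite check.

\subsection*{Global conventions}
Categories are $\CC$-linear. The centralizer of $\cD$ in $\cM$ is $C_\cM(\cD)$, and $\cD'=C_\cD(\cD)$. \emph{Modular} means nondegenerate and spherical, with no positivity implied. A nondegenerate extension $\cD\subseteq\cM$ is \emph{minimal} if $C_\cM(\cD)=\cD'$. Equivalences of extensions are braided equivalences that commute with the embeddings up to tensor isomorphism.

If $\cM$ is nondegenerate and $\cC=C_\cM(\cB)$, then $C_\cM(\cC)=\cB$, $\dim(\cM)=\dim(\cB)\dim(\cC)$ and $\FP(\cM)=\FP(\cB)\FP(\cC)$ \cite[Theorems 3.10 and 3.14]{DGNO}. Weakly integral categories are pseudounitary \cite[Proposition 8.24]{ENO}, so
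\begin{equation}\label{eq:weak}
\FP(\cC)\in\ZZ\quad\Longrightarrow\quad \dim(\cM)/\dim(\cB)\in\ZZ\ \text{ and }\ \delta_\cM=\delta_\cB .
\end{equation}
By their definition, the maps $\psi_\sigma$ commute with ring homomorphisms between the rings $K(\cB)\otimes\QQ$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sphericalization}\label{subsec:sph}

We recall a construction from \cite[Remark 3.1, Proposition 5.14]{ENO}; see also \cite[Section 7.21]{EGNO}. For $X\in\cO(\cB)$, exactly two isomorphisms $\pm f\colon X\to X^{**}$ have equal left and right traces. The pairs $(X,\pm f)$, called the \emph{lifts} of $X$, are the simple objects of a premodular category $\wt\cB$ with a forgetful braided tensor functor $p\colon\wt\cB\to\cB$. The object $\epsilon=(\one,-1)$ generates a transparent copy of $\Rep(\ZZ/2)$. It has $d_\epsilon=\theta_\epsilon=-1$ and exchanges the two lifts of each simple object. There is a decomposition
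\begin{equation}\label{eq:hom}
\Hom(pX,pY)=\Hom(X,Y)\oplus\Hom(X,\epsilon\otimes Y),
\end{equation}
which is a $\ZZ/2$-grading compatible with composition and tensor products. Spherical structures on $\cB$ correspond to fusion subcategories of $\wt\cB$ that contain exactly one lift of each simple object.

Choose a lift of each simple object, taking the unit as the lift of the unit, and compute $d_X$, $\theta_X$ and $s_{X,Y}=\operatorname{Tr}(c_{Y,X}c_{X,Y})$ in $\wt\cB$. The $d_X$ are real and nonzero. Changing the lift of $X$ negates $d_X$, $\theta_X$, and the row and column of $X$. Thus the number $t_X:=\theta_Xd_X$ and the character
\[
\varphi_Y\colon K(\wt\cB)\to\CC,\qquad\varphi_Y(X)=s_{X,Y}/d_Y,
\]
depend only on the underlying simple objects $X$ and $Y$ of $\cB$, respectively. Note that $\varphi_Y(\epsilon)=-1$. If $g$ is invertible and $b(g,X)$ is its monodromy scalar with $X$, then
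\begin{equation}\label{eq:t}
t_g=c_{g,g}\qquad\text{and}\qquad t_{g\otimes X}=b(g,X)\,t_g\,t_X .
\end{equation}
For a fusion subcategory $\cR$ and a simple object $V$ of a premodular category, \cite[Lemma 2.13]{Mu} states that
\begin{equation}\label{eq:killing}
\sum_{X\in\cO(\cR)}d_X\,s_{X,V}=\begin{cases}\dim(\cR)\,d_V&\text{if $V$ centralizes $\cR$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is a standard consequence; cf.\ \cite[Theorem 3.4]{DGNO}.

\begin{lemma}\label{lem:separate}
Let $\cB\subseteq\cD$ be braided fusion categories and $Y,W\in\cO(\cD)$. If $\varphi_Y=\varphi_W$ on $K(\wt\cB)$, then $W\subset Y\otimes V$ for some simple $V\in C_\cD(\cB)$. In particular, the characters $\varphi_Y$ of a nondegenerate category are pairwise distinct.
\end{lemma}

\begin{proof}
Summing over $X\in\cO(\wt\cB)$ and $V\in\cO(\wt\cD)$, we have
\[
0\ne d_Yd_W\sum_X|\varphi_Y(X)|^2=\sum_Xs_{X,Y^*}s_{X,W}=\sum_VN_{Y^*W}^V\sum_Xd_Xs_{X,V}.
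\]
By \eqref{eq:killing}, some simple summand of $Y^*\otimes W$ centralizes $\cB$.
\end{proof}

\subsection{Local modules and Baer sums}\label{subsec:local}

For a connected \'etale algebra $A$ in a braided fusion category $\cP$, write $\cP_A\supseteq\cP_A^0$ for the modules and the local modules, and $F$ for the free module functor. We have $\FP(\cP_A)=\FP(\cP)/\FP(A)$. If $\cP$ is nondegenerate, then so is $\cP_A^0$, its Frobenius--Perron dimension is $\FP(\cP)/\FP(A)^2$, and
\begin{equation}\label{eq:center}
\cZ(\cP_A)\simeq\cP\boxtimes(\cP_A^0)^\rev,
\end{equation}
with forgetful functor $Y\boxtimes L\mapsto F(Y)\otimes_AL$ \cite[Lemma 3.11, Corollaries 3.30 and 3.32]{DMNO}.

Suppose that $A$ lies in a Tannakian subcategory. We always lift that subcategory to $\wt\cP$ with positive dimensions, so that $\theta_A=\mathrm{id}$. Then $\wt\cP_A$ is spherical, and its traces are those of $\wt\cP$ divided by $d_A$ \cite[Section 1]{KO}.

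\begin{lemma}\label{lem:modules}
In this situation, $p$ identifies $\wt\cP_A$ and $\wt\cP_A^0$ with the sphericalizations of $\cP_A$ and $\cP_A^0$.
\end{lemma}

\begin{proof}
The decomposition \eqref{eq:hom} restricts to module maps. A simple $L\in\wt\cP_A$ is not isomorphic to $\epsilon\otimes L$, because their dimensions are opposite and nonzero. So $pL$ is simple, and $pL\cong pL'$ only for $L'\cong L$ or $L'\cong\epsilon\otimes L$. Every simple object of $\cP_A$ occurs, being a summand of a free module. The spherical structure of $\wt\cP_A$ equips $pL$ with an isomorphism to its double dual that has equal left and right traces. This defines a tensor functor to the sphericalization of $\cP_A$ which is bijective on simple objects. Locality can be checked after applying $p$.
\end{proof}

For a braided fusion category $\cD$, let $L_\cD=\bigoplus_{X\in\cO(\cD)}X^*\boxtimes X$ be the connected \'etale algebra of the central functor $\otimes\colon\cD^\rev\boxtimes\cD\to\cD$. If $\cE$ is transparent in $\cB$ and in $\cC$, put $\cB\boxtimes_\cE\cC=(\cB\boxtimes\cC)_{L_\cE}$. Two mutually centralizing subcategories with intersection $\cE$ generate a copy of this product \cite[Lemma 3.2]{S}. Hence a nondegenerate extension of $\cB$ with centralizer $\cC$ is a minimal extension of $\cB\boxtimes_\cE\cC$, where $\cE=\cB'=\cC'$ \cite[Theorem 4.3(a)]{S}.

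Let $\iota\colon\cB\to\cM$ and $j\colon\cE_1\to\cN$ be nondegenerate extensions, where $\cE_1\subseteq\cE$. Their \emph{Baer sum} is
\[
\iota\oplus j\colon\cB\to(\cM\boxtimes\cN)^0_{L_{\cE_1}},\qquad X\mapsto F(X\boxtimes\one).
\]
It is a nondegenerate extension with centralizer $C_\cM(\cB)\boxtimes_{\cE_1}C_\cN(\cE_1)$, and it is Galois if $\iota$ and $j$ are \cite[Proposition 4.1]{S}. These statements of \cite{S} do not assume pseudounitarity. Baer sums along $\cE$ are associative, since both bracketings are the local modules over the algebra of $\otimes\colon\cE^{\boxtimes3}\to\cE$.

\subsection{The Galois action}

Let $\cN$ be modular and $S=s/\sqrt{\dim(\cN)}$. The characters of $K(\cN)$ are the $\varphi_Z$ with $Z\in\cO(\cN)$, and $\sigma\circ\varphi_Z=\varphi_{\hat\sigma(Z)}$ defines the classical action. There are signs $\varepsilon_\sigma(X)$ and a root of unity $\gamma$ such that
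\begin{equation}\label{eq:classical}
\sigma(S_{X,Z})=\varepsilon_\sigma(X)\,S_{\hat\sigma(X),Z}\qquad\text{and}\qquad\sigma^2(\theta_X/\gamma)=\theta_{\hat\sigma(X)}/\gamma;
\end{equation}
see \cite{CG} and \cite[Theorem II]{DLN}. A fusion subcategory of $\cN$ is $\Gamma$-stable if and only if its centralizer is integral \cite[Theorem 4.1.6]{PSYZ}. The following lemma lets us apply these facts without a spherical structure.

\begin{lemma}\label{lem:modular}
If $\cM$ is nondegenerate, then $\wt\cM$ has a minimal nondegenerate extension $\cN$ to which its spherical structure extends.
\end{lemma}

\begin{proof}
The symmetric center of $\wt\cM$ is $\Rep(\ZZ/2)$. Since $H^4(\ZZ/2,\CC^\times)=0$, a minimal nondegenerate extension $\cN$ exists \cite{ENO10}. Denote the object $(\one,-1)$ of $\wt\cM$ by $e$, and reserve $\epsilon$ for the analogous object of $\wt\cN$. Monodromy with $e$ gives a grading $\cN=\cN_0\oplus\cN_1$ with $\cN_0=\wt\cM$. Tensoring with $e$ fixes no simple object: it negates $d_X$ on $\cN_0$, and by \eqref{eq:t} it negates $t_X$ on $\cN_1$.

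\emph{Step 1: a spherical structure on half of $\cZ(\cN)$.} Let $\cQ=(\cN_0\boxtimes\cN_0)\oplus(\cN_1\boxtimes\cN_1)$, a subcategory of $\cN\boxtimes\cN^\rev=\cZ(\cN)$. It consists of the objects whose underlying object lies in $\cN_0$. By \cite[Theorem 3.5]{GNN}, $\cQ\simeq\cZ(\cN_0)^{\ZZ/2}$, compatibly with the forgetful functors to $\cN_0$, and the sign representation is $e\boxtimes e$. A free $\ZZ/2$-orbit in $\cO(\cZ(\cN_0))$ would give a simple object of $\cQ$ fixed by $e\boxtimes e$. So $\ZZ/2$ fixes every simple object of $\cZ(\cN_0)$. A pivotal structure is determined by the dimensions of the simple objects. Therefore the spherical structure that $\cZ(\cN_0)$ inherits from $\cN_0$ is invariant, and it lifts to $\cQ$. On $\cN_0\boxtimes\one$ it is the given one.

\emph{Step 2: a grading of $\wt\cN$.} Let $\cR\subset\wt\cN$ be the copy of $\cN_0$ determined by its spherical structure. Let $(X,f)\in\wt\cN$ be simple, and write $(X,f)\otimes(X,f)^*=(X\otimes X^*,f')$. The spherical structure of $\cQ$ is $\pm f\boxtimes f$ on $X\boxtimes X$, so it is $f'\boxtimes f'$ on $(X\otimes X^*)\boxtimes(X\otimes X^*)$. Restricting to the summand $(X\otimes X^*)\boxtimes\one$ shows that $(X\otimes X^*,f')\in\cR$. Thus $\cR$ contains the adjoint subcategory of $\wt\cN$. As $\wt\cN$ is braided, $\cR$ is the trivial component of a faithful grading of $\wt\cN$ by an abelian group $\Delta$. This group has order $4$, and $\deg\epsilon\neq0$. If $\Delta\cong(\ZZ/2)^2$, a complement of $\langle\deg\epsilon\rangle$ selects one lift of each simple object of $\cN$. This gives the desired spherical structure.

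\emph{Step 3: $\Delta$ is not cyclic.} Suppose that $\Delta=\ZZ/4$, so $\deg\epsilon=2$. Put $p_k=\sum_{\deg Z=k}\theta_Zd_Z^2$. For even $k$, tensoring with $e\in\cR$ permutes the terms and negates their twists. For odd $k$, the map $Z\mapsto\epsilon\otimes Z^*$ does the same. So all $p_k$ vanish. The balancing equation now gives, for every simple $Y\in\wt\cN$,
\[
\sum_{X\in\cO(\cR)}\theta_Xd_Xs_{X,Y}=\theta_Y^{-1}\sum_Z\theta_Zd_Z\sum_{X\in\cO(\cR)}N_{XY}^Zd_X=\theta_Y^{-1}d_Y\,p_{\deg Y}=0.
\]
So every $\varphi_Y$ kills the nonzero element $\sum_{X\in\cO(\cR)}\theta_Xd_XX$ of $\CC\otimes K(\wt\cN)/(1+\epsilon)$. This algebra has dimension $|\cO(\cN)|$, so by Lemma~\ref{lem:separate} the $\varphi_Y$ form a basis of its dual. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:action}
Let $\cM$ be a nondegenerate braided fusion category.
\begin{enumerate}[label=(\alph*)]
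\item The rule $\sigma\circ\varphi_Y=\varphi_{\hat\sigma_\cM(Y)}$ defines an admissible action on $\cO(\cM)$. Put $u_\cM(\sigma)=\hat\sigma_\cM(\one)$.
\item A fusion subcategory $\cB\subseteq\cM$ is $\hat\sigma_\cM$-stable if and only if $u_\cM(\sigma)\in\cB$. This holds for all $\sigma$ if and only if $C_\cM(\cB)$ is integral. In that case the restricted action is admissible for $\cB$.
\item If $\cF\subseteq\cM$ is a symmetric fusion subcategory, then $u_\cM(\sigma)$ centralizes $\cF$. The objects $u_\cM(\sigma)\otimes V$, for $V\in\cO(\cF)$, are simple and pairwise nonisomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take $\cN\supseteq\wt\cM$ as in Lemma~\ref{lem:modular}. We first check that the classical action on $\cN$ is admissible. Write $u=\hat\sigma(\one)$. Since $S_{X,Z}=\varphi_Z(X)S_{\one,Z}$, the first identity in \eqref{eq:classical} reads
\begin{equation}\label{eq:CG}
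\sigma\bigl(\varphi_Z(X)S_{\one,Z}\bigr)=\varepsilon_\sigma(X)\,\varphi_Z(\hat\sigma(X))\,S_{\one,Z}.
\end{equation}
Dividing by the case $X=\one$ gives $\varphi_Z(\hat\sigma(X))=\varepsilon_\sigma(X)\varepsilon_\sigma(\one)\,\varphi_Z(u\,\psi_\sigma(X))$ for all $Z$, which is (A1). The case $X=\one$ also gives the two equations that define $\Omega_\sigma$. The character $\varphi_\one=d$ is totally real, so $u$ is self-dual and complex conjugation fixes $\one$. This is (A2).

Next choose $W\in\cO(\cN)$ with $\varphi_W=\FP$. The columns of $S$ have norm one, so $d_W=\pm\delta_\cN$. Then $\sigma(d_W)=\varphi_u(W)=\FP(u)\,d_W/d_u$, that is, $d_u=\FP(u)\,\delta_\cN/\sigma(\delta_\cN)$. By \eqref{eq:classical}, $\theta_u=\gamma/\sigma^2(\gamma)$. This is (A3).

A simple object $Y$ of $\cN$ lies in $\wt\cM$ if and only if $\varphi_Y(e)=-1$, and this condition is $\Gamma$-invariant. By Lemma~\ref{lem:separate}, the action on $\cO(\wt\cM)$ descends to $\cO(\cM)$, where it is characterized by the stated rule. Both $\dim$ and $\FP$ of $\cN$ are four times those of $\cM$. Applying $p$ therefore gives (A1)--(A3) for $\cM$.

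For (b), the first claim follows from (A1), because $\psi_\sigma$ preserves $K(\cB)\otimes\QQ$. The centralizer of $\wt\cB$ in $\cN$ is the sphericalization of $C_\cM(\cB)$, so the second claim follows from \cite[Theorem 4.1.6]{PSYZ}. The third follows from (a) and \eqref{eq:weak}.

For (c), Deligne's theorem identifies $K(\cF)$ with the character ring of a finite group. So $\cF$ is integral, and (b) applied to $C_\cM(\cF)$ gives the first claim. Moreover $\psi_\sigma$ permutes $\cO(\cF)$. By (A1), $u_\cM(\sigma)\otimes\psi_\sigma(V)=\hat\sigma_\cM(V)$, which gives the second claim.
\end{proof}

The notation $\hat\sigma_\cM$ will agree with that of Theorem~\ref{thm:two}, by part (b) of that theorem.

\begin{lemma}\label{lem:condense}
Let $\cP$ be nondegenerate, and let $A$ be a connected \'etale algebra in a Tannakian subcategory of $\cP$. Then $u_{\cP_A^0}(\sigma)=F(u_\cP(\sigma))$.
\end{lemma}

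\begin{proof}
Put $u=u_\cP(\sigma)$. By Proposition~\ref{prop:action}(c), $F(u)$ is local and $\operatorname{End}(F(u))=\Hom(u,u\otimes A)$ is one-dimensional. By Lemma~\ref{lem:modules} we may compute in $\wt\cP_A^0$. Let $L$ be a simple local module with underlying object $L_0\in\wt\cP$. On $L\otimes_AF(u)=L_0\otimes u$, the monodromy of $L$ and $F(u)$ is that of $L_0$ and $u$. Therefore
\[
\varphi_{F(u)}(L)=\frac{s_{L_0,u}}{d_A\,d_u}=\frac{\sigma(d_{L_0})}{d_A}=\sigma(d_L),
\]
since $d_A\in\ZZ$. This property characterizes $u_{\cP_A^0}(\sigma)$.
\end{proof}

Galois extensions of a symmetric category are weakly integral, hence pseudounitary. So the following result applies to them. Its proof uses only explicit examples, and not \cite{JF}'s existence theorem.

\begin{theorem}[{\cite[Lemma 3.4, Theorem 1(c)]{S}}]\label{thm:symmetric}
Let $\cF$ be a symmetric fusion category. As $j$ runs over the Galois extensions of $\cF$, the maps $u_j$ run over exactly the elements of $\cU(\cF)$. The target of $j$ is integral if and only if $u_j\equiv\one$.
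\end{theorem}

\section{The structure theorem}\label{sec:structure}

Let $\iota_i\colon\cB\to\cM_i$, for $i=1,2$, be nondegenerate extensions with centralizers $\cC_i$. Define
\[
[\iota_1,\iota_2]\colon\cE\to(\cM_1^\rev\boxtimes\cM_2)^0_{L_\cB},\qquad V\mapsto F(V\boxtimes\one).
\]
The only summands of $L_\cB$ in $\cC_1^\rev\boxtimes\cC_2$ are those of $L_\cE$. So $F$ embeds $\cC_1^\rev\boxtimes_\cE\cC_2$ in the target, which has Frobenius--Perron dimension $\FP(\cC_1)\FP(\cC_2)$. Comparing dimensions, $[\iota_1,\iota_2]$ is a nondegenerate extension of $\cE$ with centralizer $\cC_1^\rev\boxtimes_\cE\cC_2$. It is Galois if both $\iota_i$ are.

For pseudounitary categories, the next theorem follows from \cite[Theorem 5.4]{LKW} and \cite[Theorem 4.3]{S}. It is remarked in \cite[Remark 3.1]{JF} that the arguments of \cite{LKW} do not need unitarity. We include a proof, whose second half follows \cite{S}.

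\begin{theorem}\label{thm:structure}
Let $\iota_1,\iota_2$ be nondegenerate extensions of any braided fusion category $\cB$.
\begin{enumerate}[label=(\alph*)]
\item If $\iota_1$ is minimal, then $\iota_1\oplus[\iota_1,\iota_2]\simeq\iota_2$.
\item If $\iota_1,\iota_2$ are Galois, then $\iota_1\oplus j_1\simeq\iota_2\oplus j_2$ for some Galois extensions $j_1,j_2$ of $\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\cX=(\cM_1^\rev\boxtimes\cM_2)_{L_\cB}$, let $\cN\subseteq\cX$ be the local modules, and put $\cQ=\cM_1^\rev\boxtimes\cN^\rev$. By \eqref{eq:center}, $\cZ(\cX)=\cQ\boxtimes\cM_2$. The forgetful functor is fully faithful on $\cM_2$, because $\one$ is the only summand of $L_\cB$ in $\one\boxtimes\cM_2$. Let $T\colon\cQ\to\cX$ be its restriction to $\cQ$.

Let $I\in\cZ(\cX)$ be the Lagrangian algebra of the forgetful functor, and put $A=I\cap\cQ$. Then $T$ identifies $\cQ_A$ with a fusion subcategory of $\cX$, compatibly with the central functors from $\cQ$ \cite[Section 2.4]{DNO}. We have $I\cap\cM_2=\one$. The classification of \'etale algebras in a Deligne product \cite[Lemma 3.5, Theorem 3.6]{DNO} therefore shows that $\FP(I)/\FP(A)$ is the Frobenius--Perron dimension of a fusion subcategory of $\cQ_A^0$. Since $\FP(I)=\FP(\cX)$, this gives
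\[
\FP(A)\le\FP(\cQ)/\FP(\cX)=\FP(\cC_1)=\FP(\cE).
\]
On $\cE\boxtimes\cE\subseteq\cQ$, the tensor functor $T$ is the tensor product of $\cE$ followed by an embedding of $\cE$ in $\cX$. So $L_\cE$ is a subalgebra of $A$. Hence $A=L_\cE$ and $\cQ_A\simeq\cX$.

Now apply \eqref{eq:center} to $\cQ_A$. It identifies the centralizer $\cM_2$ of $\cQ$ in $\cZ(\cX)$ with $(\cQ_A^0)^\rev=(\cM_1\boxtimes\cN)^0_{L_\cE}$, compatibly with their fully faithful tensor functors to $\cX$. Viewed in $\cX$, the two extensions in (a) are $X\mapsto F(X\boxtimes\one)$ and $X\mapsto F(\one\boxtimes X)$. These tensor functors are isomorphic, since both become the identity under $(\cB^\rev\boxtimes\cB)_{L_\cB}\simeq\cB$.

For (b), the extensions $\iota_1\oplus[\iota_1,\iota_2]$ and $\iota_2\oplus[\iota_1,\iota_1]$ both have centralizer $\cC=\cC_1\boxtimes_\cE\cC_1^\rev\boxtimes_\cE\cC_2$, compatibly with the embeddings of $\cE$. So both are restrictions of minimal extensions of $\cB\boxtimes_\cE\cC$. By (a), these differ by a Baer sum with a minimal extension $k$ of $\cE$. Take $j_1=[\iota_1,\iota_2]$ and $j_2=[\iota_1,\iota_1]\oplus k$.
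\end{proof}

Minimal extensions need not exist, and we use a substitute. Recall that $\cB=\cS^G$, where $\cS'$ is $\mathrm{Vec}$ or $\sVec$. Call a nondegenerate extension $\cB\subseteq\cM$ \emph{virtually minimal} if $C_\cM(\cB)$ contains a Tannakian subcategory $\Rep(H)\supseteq\Rep(G)$ such that
\begin{equation}\label{eq:vm}
\FP(\cM)=\FP(\cB)\,\FP(\cE)\,|H|^2/|G|^2.
\end{equation}
The case $H=G$ is that of a minimal extension. In general we put
\[
\cD=\cB\vee\Rep(H)\qquad\text{and}\qquad\cF=\cE\vee\Rep(H).
\]
Then $\cD\simeq\cB\boxtimes_{\Rep(G)}\Rep(H)\simeq\cS^H$, where $H$ acts through its quotient $G$. The symmetric category $\cF$ centralizes $\cD$, and \eqref{eq:vm} gives $C_\cM(\cD)=\cF=\cD'$. So $\cM$ is a minimal extension of $\cD$. Note also that \eqref{eq:weak} applies to $\cB\subseteq\cM$.

\begin{proposition}[{Johnson-Freyd \cite[Remark 2.5 and Section 3]{JF}}]\label{prop:cover}
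Every braided fusion category has a virtually minimal extension.
\end{proposition}

\begin{proof}
We give the argument, to separate it from the issue in Note~\ref{note:gap}. The category $\cS$ has a minimal nondegenerate extension $i\colon\cS\to\cP$ \cite{JFR}. Each autoequivalence $T_g$ of $\cS$, for $g\in G$, extends to a braided autoequivalence of $\cP$; see \cite[Proposition 3.3]{JF} or \cite[Main Theorem]{LT}. Consider the triples $(g,\Phi,\eta)$, where $\Phi$ is a braided autoequivalence of $\cP$ and $\eta\colon\Phi i\cong iT_g$ is a tensor isomorphism. They form a categorical group that maps onto $G$. Its homotopy groups are finite, by Ocneanu rigidity \cite{ENO} and the finiteness of universal grading groups.

A cohomology class of degree at least $2$ of a finite group, with torsion coefficients, vanishes after inflation along some surjection of finite groups. Indeed, free profinite groups have cohomological dimension at most one. Apply this to the associator class of the categorical group. We obtain a surjection $H\to G$ and a braided action of $H$ on $\cP$ for which $i$ is equivariant. After enlarging $H$ again, the obstruction of \cite{ENO10} in $H^4(H,\CC^\times)=H^4(H,\QQ/\ZZ)$ vanishes. So the action comes from a faithfully graded $H$-crossed braided extension of $\cP$. Its equivariantization $\cM$ is nondegenerate \cite[Section 4.4]{DGNO}, contains $\cS^H\supseteq\cB$, and has Frobenius--Perron dimension $|H|^2\FP(\cP)$. This is \eqref{eq:vm}.
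\end{proof}

\begin{note}\label{note:gap}
Proposition 3.5 of the arXiv version of \cite{JF} states that the extensions so constructed are Galois. Its proof concludes that a slightly degenerate category of dimension $2|K|^2$ containing $\Rep(K)$ is integral. This fails for $\sVec\boxtimes\Ising$ and $K=\ZZ/2$, where $\Rep(K)$ is generated by the product of the two fermions. Accordingly, $\sVec\boxtimes\one\subset\Ising\boxtimes\Ising$ is virtually minimal but not Galois. Proposition~\ref{prop:formula} shows that such a failure can occur only outside $\Gamma_\cB$.
\end{note}

\section{Galois actions}\label{sec:galois}

\subsection{Canonical actions}

The central computation expresses the first row of the $S$-matrix of a virtually minimal extension through $\Lambda$. Its second step is a form of the orthogonality of crossed $S$-matrices; cf.\ \cite{Ki,De}.

\begin{proposition}\label{prop:formula}
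Let $\cB\subseteq\cM$ be virtually minimal. Every character $\chi$ of $K(\cM)$ has $\chi(\Lambda)>0$. For $\sigma\in\Gamma_\cB$ and $X\in\cO(\cM)$ there is a sign $\varepsilon_\sigma(X)$ such that, for all such $\chi$,
\begin{equation}\label{eq:formula}
\sigma\!\left(\frac{\chi(X)}{\sqrt{\chi(\Lambda)}}\right)=\varepsilon_\sigma(X)\,\frac{\chi(\hat\sigma_\cM(X))}{\sqrt{\chi(\Lambda)}}.
\end{equation}
Moreover, $\cO(\cB)$ is stable under $\Gamma_\cB$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to a crossed category.} Take a modular $\cN\supseteq\wt\cM$ as in Lemma~\ref{lem:modular}. Then $C_\cN(\wt\cD)=\wt\cF$, so
\begin{equation}\label{eq:dimN}
\dim(\cN)=4|H|^2\dim(\cS)\dim(\cS').
\end{equation}
Lift $\Rep(H)$ to $\wt\cM$ with positive dimensions, and let $\cX=\cN_H$. This is a spherical $H$-crossed braided fusion category with $\cX^H=\cN$, and $H$ preserves its dimensions. By Lemma~\ref{lem:modules}, its neutral component contains $\wt\cD_H=\wt\cS$. The centralizer of $\wt\cS$ in that component is $\wt\cF_H$ \cite[Proposition 4.30]{DGNO}, which is the sphericalization of $\cS'$.

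Let $\wt\Lambda\in\wt\cD$ be the coend $\bigoplus_{X\in\cO(\wt\cS)}X\otimes X^*$ with its canonical $H$-equivariant structure. The summands with $d_X>0$ form an equivariant subobject, and so do those with $d_X<0$. Hence $p(\wt\Lambda)=\Lambda\oplus\Lambda$.

Fix $\chi$. The character $\chi\circ p$ of $K(\wt\cM)$ extends to $K(\cN)$, so it is the restriction of some $\varphi_Z$ with $Z\in\cO(\cN)$. Let $Y$ be a simple summand of the object of $\cX$ underlying $Z$, and let $h\in H$ be its degree. All such summands are $H$-translates of $Y$, so $d_Z=n\,d_Y$ for a positive integer $n$.

\emph{Step 2: evaluation of $\varphi_Z(\wt\Lambda)$.} For $X\in\wt\cS$ and a morphism $a\colon h(X)\to X$, consider
\[
X\otimes Y\xrightarrow{\ c_{X,Y}\ }Y\otimes X\xrightarrow{\ c_{Y,X}\ }h(X)\otimes Y\xrightarrow{\ a\otimes\mathrm{id}\ }X\otimes Y.
\]
Its partial trace over $X$ is a scalar $\lambda(X,a)$. This scalar is multiplicative under tensor products. On a direct sum it is the sum of the contributions of the diagonal blocks of $a$. By the definition of the braiding on $\cX^H$, an equivariant object $W$ with structure maps $(a_k)_{k\in H}$ has $\varphi_Z(W)=\lambda(W,a_h)$.

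The structure map $a_h$ of $\wt\Lambda$ permutes the summands $X\otimes X^*$ as $h$ permutes the simple objects $X$. If there is an isomorphism $a\colon h(X)\to X$, the corresponding diagonal block is $a\otimes a^\vee$, where $a^\vee=(a^{-1})^*$. Thus
\begin{equation}\label{eq:loops}
\varphi_Z(\wt\Lambda)=\sum_{X\in\cO(\wt\cS),\ h(X)\cong X}\lambda(X,a)\,\lambda(X^*,a^\vee).
\end{equation}
On the other hand, a loop labeled $Y\otimes Y^*$ around a simple strand $X$ acts by the scalar $s_{X,Y\otimes Y^*}/d_X$. It is the composite of a $Y$-loop, which is a morphism $X\to h(X)$, and a $Y^*$-loop, which is a morphism $h(X)\to X$. So it vanishes unless $h(X)\cong X$. If $a\colon h(X)\to X$ is an isomorphism, these two morphisms are
\[
\frac{d_Y}{d_X}\,\lambda(X,a)\,a^{-1}\qquad\text{and}\qquad\frac{d_Y}{d_X}\,\lambda(X^*,a^\vee)\,a.
\]
To see this, compose them with $a$ and $a^{-1}$ respectively, and take traces. The resulting Hopf links are the ones that compute $d_Y\lambda(X,a)$ and $d_Y\lambda(X^*,a^\vee)$; for the second, reverse both strands. Hence $d_Xs_{X,Y\otimes Y^*}$ is $d_Y^2$ times the term of $X$ in \eqref{eq:loops}. By \eqref{eq:killing},
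\[
d_Y^2\,\varphi_Z(\wt\Lambda)=\sum_{X\in\cO(\wt\cS)}d_X\,s_{X,Y\otimes Y^*}=2\dim(\cS)\,m,\qquad\text{where}\quad m=\sum_{V\in\cO(\wt\cF_H)}N_{YY^*}^V\,d_V.
\]
The objects $V$ in the last sum are invertible, and $V$ contributes exactly when $V\otimes Y\cong Y$. Such a $V$ has $d_V=1$. So $m$ is the order of a subgroup of $\cO(\wt\cF_H)$ that does not contain $\epsilon$. Therefore $m$ divides $\dim(\cS')$.

\emph{Step 3: conclusion.} Since $\varphi_Z(\wt\Lambda)=2\chi(\Lambda)$, we have $\chi(\Lambda)=m\dim(\cS)/d_Y^2>0$. With \eqref{eq:dimN},
\[
S_{\one,Z}^2\;\chi(\Lambda)=\frac{d_Z^2}{\dim(\cN)}\,\chi(\Lambda)=\Bigl(\frac{n}{2|H|}\Bigr)^2\frac{m}{\dim(\cS')}.
\]
The last fraction is $1$ if $\cE$ is Tannakian, and it is $1$ or $1/2$ otherwise. So $\Gamma_\cB$ fixes $S_{\one,Z}\sqrt{\chi(\Lambda)}$. Dividing \eqref{eq:CG} by this number gives \eqref{eq:formula}.

Finally take $X=\one$ in \eqref{eq:formula}. It shows that $\chi(u_\cM(\sigma))$ depends only on the number $\chi(\Lambda)$. The algebra $K(\cM)\otimes\CC$ is commutative and semisimple, so $u_\cM(\sigma)$ is a polynomial in $\Lambda$. Hence $u_\cM(\sigma)\in\cB$, and Proposition~\ref{prop:action}(b) shows that $\cO(\cB)$ is stable.
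\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For (a), choose a virtually minimal extension $\cM$ by Proposition~\ref{prop:cover}. Every character of $K(\cB)$ extends to $K(\cM)$. So by Proposition~\ref{prop:formula}, $\chi(\Lambda)>0$ and the restriction of $\hat\sigma_\cM$ satisfies \eqref{eq:canonical}. Characters separate the elements of $K(\cB)$, so \eqref{eq:canonical} determines $\varepsilon_\sigma(X)\hat\sigma_\cB(X)$. This proves uniqueness. It also shows that every virtually minimal extension induces $\hat\sigma_\cB$, which includes (b).

For (c), choose virtually minimal extensions $\cB\subseteq\cM_1$ and $\cC\subseteq\cM_2$, with groups $H_1,H_2$ and intermediate categories $\cD_1,\cD_2$. Put $\cP=(\cM_1\boxtimes\cM_2)^0_{L_\cE}$. This category contains $\cD_1\boxtimes_\cE\cD_2$. Hence it contains $\cB\boxtimes_\cE\cC$ and, in the centralizer of the latter, the Tannakian category $\Rep(H_1)\vee\Rep(H_2)=\Rep(H_1\times_GH_2)$. Moreover,
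\[
\FP(\cP)=\FP(\cB)\,\FP(\cC)\,\frac{|H_1|^2|H_2|^2}{|G|^4},
\]
which is \eqref{eq:vm} for $\cB\boxtimes_\cE\cC$. So $\cP$ and $\cM$ are both virtually minimal extensions of $\cB\boxtimes_\cE\cC$, and they induce the same action of $\Gamma_\cB$ on it. By Lemma~\ref{lem:condense}, $u_\cP(\sigma)=F(u_\cB(\sigma)\boxtimes u_\cC(\sigma))$. Therefore $u_\cM(\sigma)=u_\cB(\sigma)\otimes u_\cC(\sigma)$. Using (A1) in $\cM$ and in $\cM_1$,
\[
\hat\sigma_\cM(X)=\pm\,u_\cB(\sigma)\,\psi_\sigma(X)\,u_\cC(\sigma)=\pm\,\hat\sigma_\cB(X)\,u_\cC(\sigma).
\]
The last sign is positive, because $\hat\sigma_\cM(X)$ and $\hat\sigma_\cB(X)\otimes u_\cC(\sigma)$ are both objects.
\end{proof}

\begin{example}
Let $\cS$ be pointed and nondegenerate, with group of simple objects $A$, and let $\cB=\cS^G$ for any braided action of a finite group $G$. We make no assumption on the obstruction in $H^4(G,\CC^\times)$. Here $\Lambda$ is the permutation representation $\CC[A]\in\Rep(G)$, whose character is $g\mapsto|A^g|$. By \eqref{eq:canonical}, $u_\cB(\sigma)$ is the linear character
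\[
g\longmapsto\sigma\bigl(\sqrt{[A:A^g]}\bigr)\big/\sqrt{[A:A^g]}
\]
of $G$, and $\hat\sigma_\cB(X)=\pm u_\cB(\sigma)\psi_\sigma(X)$. The index $[A:A^g]$ modulo squares is the determinant of \cite{ENO10}. For the toric code with its two bosons exchanged, the index is $2$, and we recover \cite[Example 5.9]{S}.
\end{example}

\begin{example}\label{ex:sharp}
Suppose that $\sigma(\sqrt2)=-\sqrt2$. The minimal extensions $\cZ(\sVec)$ and $\Ising$ of $\sVec$ induce different permutations $\hat\sigma$, so Theorem~\ref{thm:two}(b) does not extend to $\sigma$. Neither does (a). Let $\cB=PSU(2)_6$, with simple objects $\one,f,X,fX$ and fusion rule $X^2=\one+X+fX$. Then $G$ is trivial and $\FP(\Lambda)=8+4\sqrt2$. If \eqref{eq:canonical} held for $\sigma$, the character $\FP$ would force $\hat\sigma(\one)\in\{X,fX\}$. The two characters with $\chi(f)=-1$ both have $\chi(\Lambda)=4$, so they would agree on $\hat\sigma(\one)$. But they take the opposite values $\pm1$ on $X$, and also on $fX$.
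\end{example}

\subsection{The classification}

Fix a virtually minimal extension $\cB\subseteq\cM$, with $\cD$ and $\cF=\cD'$ as in Section~\ref{sec:structure}, and write $v=u_\cM$. The inclusion $\iota_\cD\colon\cD\to\cM$ is minimal, hence Galois, so $v$ takes values in $\cD$.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every $U\in\Omega_\sigma(\cB)$ equals $v(\sigma)\otimes V$ for a unique $V\in\cF_\pt[2]$.
\item For every admissible action on $\cO(\cB)$, there is $g\in\cU(\cF)$ with $u(\sigma)=v(\sigma)\otimes g(\sigma)$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), both $\varphi_U$ and $\varphi_{v(\sigma)}$ restrict to $\sigma\circ d$ on $K(\wt\cB)$. Since $\cD=\cB\vee\cD'$, we have $C_\cD(\cB)=\cF$. Lemma~\ref{lem:separate} gives $U\subset v(\sigma)\otimes V$ for some $V\in\cO(\cF)$. By Proposition~\ref{prop:action}(c), this inclusion is an equality and $V$ is unique. By (A2) for $\cM$ and \eqref{eq:weak}, $d_{v(\sigma)}^2=d_U^2$. So $\FP(V)^2=d_V^2=1$, and $V$ is invertible. As $U$ and $v(\sigma)$ are self-dual, uniqueness gives $V^*\cong V$.

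For (b), part (a) defines a continuous map $g\colon\Gamma\to\cF_\pt[2]$. It is trivial on complex conjugation by (A2). By (A1),
\[
u(\sigma\tau)=\hat\sigma(u(\tau))=\pm\,u(\sigma)\,\psi_\sigma(u(\tau)),
\]
and the same identity holds for $v$. Characters take the values $\pm1$ on $g(\tau)$, so $\psi_\sigma$ fixes $g(\tau)$. It follows that $v(\sigma\tau)\,g(\sigma\tau)=v(\sigma\tau)\,g(\sigma)\,g(\tau)$. By uniqueness, $g$ is a homomorphism.

It remains to compute the self-braiding $t_{g(\sigma)}\in\{\pm1\}$. By \eqref{eq:t}, it equals $t_{u(\sigma)}/t_{v(\sigma)}$. The objects $u(\sigma)$ and $v(\sigma)$ have the same Frobenius--Perron dimension, and $\delta_\cB=\delta_\cM$. So (A3), applied to $\cB$ and to $\cM$, gives $t_{g(\sigma)}=\gamma/\sigma^2(\gamma)$ for a fixed root of unity $\gamma$. If $\sigma$ raises roots of unity to the power $\ell$, this is $\gamma^{1-\ell^2}$. Thus every unit modulo the order of $\gamma^2$ has square one, which forces $\gamma^{48}=1$. Hence $t_{g(\sigma)}=(\gamma^{24})^{(\ell^2-1)/24}$ with $\gamma^{24}=\pm1$. The exponent is odd exactly when $\ell\equiv\pm3\pmod 8$, that is, when $\kappa(\sigma)=-1$. So $g\in\cU(\cF)$.
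\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For (a), let $j$ extend $\cE_1\subseteq\cE$. We know from Section~\ref{subsec:local} that $\iota\oplus j$ is Galois. The algebra $L_{\cE_1}$ lies in the maximal Tannakian subcategory of $\cE_1\boxtimes\cE_1$. Lemma~\ref{lem:condense} therefore gives $u_{\iota\oplus j}(\sigma)=F(u_\iota(\sigma)\boxtimes u_j(\sigma))$. Since $F(\one\boxtimes V)\cong F(V\boxtimes\one)$ for $V\in\cE_1$, this is the object $u_\iota(\sigma)\otimes u_j(\sigma)$ of $\cB$. The formula for general $X$ follows from (A1).

For (b), induced actions are admissible by Proposition~\ref{prop:action}(b). Conversely, take an admissible action, and write $u=v\otimes g$ as in Lemma~\ref{lem:compare}(b). By Theorem~\ref{thm:symmetric}, $g=u_j$ for a Galois extension $j$ of $\cF$. Part (a), applied to $\cD$, gives $u_{\iota_\cD\oplus j}=v\otimes g=u$, which takes values in $\cB$. By Proposition~\ref{prop:action}(b), the restriction of $\iota_\cD\oplus j$ to $\cB$ is a Galois extension. It induces the given action, because by (A1) an admissible action is determined by $u$.

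Integrally equivalent extensions induce the same action, by (a) and Theorem~\ref{thm:symmetric}. Conversely, suppose that $\iota_1$ and $\iota_2$ induce the same action. Theorem~\ref{thm:structure}(b) gives $\iota_1\oplus j_1\simeq\iota_2\oplus j_2$. By (a) and Proposition~\ref{prop:action}(c), $u_{j_1}=u_{j_2}$. Adding $j_1$ to both sides,
\[
\iota_1\oplus(j_1\oplus j_1)\simeq\iota_2\oplus(j_2\oplus j_1).
\]
Both extensions in parentheses have $u=u_{j_1}^2\equiv\one$, so their targets are integral. Thus $\iota_1$ and $\iota_2$ are integrally equivalent, and the bijection is proved.

The group $\cU(\cE)$ acts on $\cA(\cB)$ by (a) and Theorem~\ref{thm:symmetric}, and it acts freely by Proposition~\ref{prop:action}(c). Take two admissible actions, with $u=v\otimes g$ and $u'=v\otimes g'$. Then $u'=u\otimes gg'$. The object $g(\sigma)g'(\sigma)$ is a summand of $u(\sigma)^*\otimes u'(\sigma)$, so it lies in $\cB\cap\cF=\cE$. Hence $gg'\in\cU(\cE)$, and by (A1) it carries the first action to the second.

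For (c), necessity is (A2). Conversely, let $U\in\Omega_{\sigma_1}(\cB)$, and write $U=v(\sigma_1)\otimes V$ by Lemma~\ref{lem:compare}(a). Define $g(\sigma)=\one$ if $\kappa(\sigma)=1$, and $g(\sigma)=V$ otherwise. Then $g\in\cU(\cF)$, so $g=u_j$ for a Galois extension $j$ of $\cF$. The object $u_{\iota_\cD\oplus j}(\sigma)=v(\sigma)\otimes g(\sigma)$ lies in $\cB$ for $\sigma\in\ker\kappa$, by Proposition~\ref{prop:formula}, and for $\sigma=\sigma_1$, by the choice of $V$. By Proposition~\ref{prop:action}(b), the set of $\sigma$ with this property is the stabilizer of $\cO(\cB)$. It is therefore a subgroup, and so it is all of $\Gamma$. Hence $\iota_\cD\oplus j$ restricts to a Galois extension of $\cB$.

If $\cE$ is Tannakian, then $\cB\subseteq\cM$ is itself Galois, by Propositions~\ref{prop:formula} and~\ref{prop:action}(b). If $\sqrt2\notin\QQ(d_X:X\in\cO(\cB))$, then some $\sigma$ fixes every $d_X$ and negates $\sqrt2$. Then $\one\in\Omega_{\sigma}(\cB)$, and the criterion applies with $\sigma$ in place of $\sigma_1$.
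\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The canonical action is induced by the Galois extension $\cB\subseteq\cM$, so it is admissible. By Theorem~\ref{thm:one}(b), the equation $u_\iota=u_\cB\otimes g$ defines a bijection $\iota\mapsto g$ from integral equivalence classes onto $\cU(\cE)$. By Theorem~\ref{thm:two}(c), we also have $u_\iota=u_\cB\otimes u_\cC$. By (A1), $u_\cB(\sigma)$ is a unit of $K(\cB)\otimes\QQ$. Hence $g=u_\cC$.
\end{proof}

\section{The Galois action on premodular data}\label{sec:data}

The relations of \cite[Lemma 6.2]{S} among the entries of $S$, and among the twists, hold for every spherical structure. We need not assume that this structure extends to the target of a Galois extension.

\begin{corollary}
Let $\cB$ be any premodular category, and put $S=s/\sqrt{\dim(\cB)}$. Let $\hat\sigma$ be either an admissible action, with $\sigma\in\Gamma$, or the canonical action, with $\sigma\in\Gamma_\cB$. Then for all $X,Y\in\cO(\cB)$,
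\[
\sigma(S_{X,Y})=\pm S_{\hat\sigma(X),Y}\qquad\text{and}\qquad\theta_{\hat\sigma(X)}=\sigma^2(\theta_X)\,\theta_{\hat\sigma(\one)},
\]
where the sign does not depend on $Y$.
\end{corollary}

\begin{proof}
In both cases $\hat\sigma$ is restricted from a nondegenerate extension $\cM$ with weakly integral centralizer. Take a modular $\cN\supseteq\wt\cM$ as in Lemma~\ref{lem:modular}. The given spherical structure identifies $\wt\cB$ with $\cB\boxtimes\langle\epsilon\rangle$. Write $\hat\sigma_\cN(\one)=\hat\sigma(\one)\boxtimes\epsilon^k$. By (A1) in $\cN$, we have $\hat\sigma_\cN(X\boxtimes\one)=\hat\sigma(X)\boxtimes\epsilon^k$, with the same $k$ for all $X$. Now apply \eqref{eq:classical}. The first identity follows because $\dim(\cN)/\dim(\cB)$ is an integer. In the second, the two factors $\theta_\epsilon^k$ cancel.
\end{proof}

\end{document}
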